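# Exact two-channel reduction of the multi-channel $U$-matrix model at high energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fits with one chosen distribution of parton configurations suggest that the multi-channel $U$-matrix model does no better than the two-channel one. The present study turns this observation into an exact statement about high energies, with no assumption on the shape of the distribution. Keeping the complex signature factor and the dipole form factor, we derive the asymptotic diffractive cross sections of the model. We then prove that, at fixed single diffraction, double diffraction is largest for two equally probable channels. It follows that a single two-channel model reproduces the total, elastic, inelastic, single-diffractive and double-diffractive cross sections of the multi-channel one up to $o(\ln s)$. Both statements hold whenever the variance of the logarithm of the pomeron coupling is at most $1.04$; the published fit gives $0.80$. Some restriction on the width is shown to be necessary. For a Gaussian absorptive profile and log-symmetric fluctuations, the bound is also exact at the finite energy where the centre of the proton becomes black. There it lies a factor of six below the central value measured by ALICE.

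## 1 Introduction

The energy and mass of an ultra-high-energy cosmic ray are inferred from the air shower that it starts. The inference rests on hadronic cross sections extrapolated far beyond collider energies. Diffraction is an important part of this extrapolation, since a diffractive collision leaves most of the energy in a few forward particles.

Soft diffraction cannot yet be calculated from QCD. It is usually modelled by writing the proton as a superposition of scattering eigenstates [1, 2] and unitarising the pomeron exchange between each pair of them. One must then choose a unitarisation scheme, the number of eigenstates and their distribution, and it matters which predictions depend on these choices.

Vanthieghem et al. [3] fitted collider data with two channels in the eikonal and $U$-matrix schemes. Oueslati [4] extended the $U$-matrix fit to a continuum of channels with a gamma distribution. The value of $\chi^2/\mathrm{d.o.f.}$ hardly moved, from $1.316$ to $1.328$, and double diffraction was still not reproduced. The two fits did, however, predict different single-diffractive cross sections at ultra-high energy. A comparison of two fits cannot tell whether these findings belong to the model or to the chosen distribution.

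This study has three objectives. The first is to solve the model of [4] at high energy for an arbitrary distribution. The second is to find the largest double-diffractive cross section that any number of channels can give. The third is to decide whether the asymptotic cross sections can distinguish many channels from two. The work is analytic, and no new fit is made.

Section 2 reviews earlier work and sets up the formalism. Section 3 specifies the Born amplitude and derives the high-energy limit. Section 4 proves and discusses the results, and section 5 concludes.

## 2 Diffraction in the multi-channel Good-Walker approach

### 2.1 Theoretical framework

Gotsman, Levin and Maor [5] found little improvement on going from two to three eikonal channels. Continuous distributions were used in the eikonal scheme in [6, 7]. Kancheli [8] discussed general distributions and their Mellin representation. It is well known that unitarised diffraction is eventually confined to the edge of the interaction disk and grows like $\ln s$; see [9] for a review.

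Work since [4] has examined the multi-pomeron weights of the $U$-matrix and their conflict with the AGK rules [10, 11], multiplicities in multi-channel eikonals [12], and bounds on the elastic dip for single-scale amplitudes [13]. The Pumplin bound [14] and its extension to reflective scattering [15] do not depend on the distribution, but they constrain only the sum of the diffractive cross sections. We know of no earlier sharp bound on double diffraction in terms of single diffraction, nor of a proof that two channels suffice.

Our proof borrows two tools. One is the positive-definite auxiliary function of Delsarte and Yudin [16]. The other is the counting of sign changes under Laplace transforms [17]. Two equal point masses are also known as minimisers of certain power-law interaction energies [18], which are different functionals from ours.

### 2.2 Formalism

As in [4], each configuration multiplies the pomeron coupling by a number $\alpha>0$. The numbers $\alpha_1$ and $\alpha_2$ of the projectile and target are independent and have the same distribution $p$, which does not depend on $s$ or $b$. It may be discrete or continuous. We put $u=\ln\alpha$ and assume only that $\langle\alpha\rangle$ and $\langle|u|\rangle$ are finite. We do not impose $\langle\alpha\rangle=1$, since the mean can be absorbed into the coupling.

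The eigenamplitudes are

$$
t=\frac{\alpha_1\alpha_2\chi_P}{1-i\alpha_1\alpha_2\chi_P/2}=2iF(\ln\Omega+u_1+u_2),\qquad F(y)=\frac1{1+e^{-y}},\qquad \Omega=-\frac i2\chi_P(s,b). \tag{2.1}
$$

Let $\langle\cdot\rangle_P$, $\langle\cdot\rangle_T$ and $\langle\cdot\rangle$ denote averages over the projectile, the target and both. The Good-Walker cross sections are

$$
\begin{aligned}
\sigma_{tot}&=4\int d^2b\;\mathrm{Re}\langle F\rangle, &\sigma_{sd}&=8\int d^2b\,\big(\langle|\langle F\rangle_T|^2\rangle_P-|\langle F\rangle|^2\big),\\
\sigma_{el}&=4\int d^2b\;|\langle F\rangle|^2, &\sigma_{sd}+\sigma_{dd}&=4\int d^2b\,\big(\langle|F|^2\rangle-|\langle F\rangle|^2\big).
\end{aligned}\tag{2.2}
$$

Here $\sigma_{sd}$ includes the dissociation of either proton. The inelastic cross section is $\sigma_{in}=\sigma_{tot}-\sigma_{el}$, and its non-diffractive part is

$$
\sigma_{abs}=\sigma_{in}-\sigma_{sd}-\sigma_{dd}=4\int d^2b\,\langle \mathrm{Re}F-|F|^2\rangle. \tag{2.3}
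$$

We shall need the integrals of these densities along a line $\ln\Omega=y-i\theta$, with $y$ real and $0\le\theta<\pi/2$. The Fourier transform of $F'(y)$ is $\pi k/\sinh\pi k$, and the imaginary shift multiplies it by $e^{\theta k}$. Parseval's identity therefore gives

$$
\frac12\int dy\,|F(y+x-i\theta)-F(y-i\theta)|^2=h(x),
$$

where

$$
h(x)=\int_{-\infty}^{\infty} dk\,\varpi(k)(1-\cos kx),\qquad \varpi(k)=\frac{\pi\cosh2\theta k}{2\sinh^2\pi k}. \tag{2.4}
$$

The function $h$ increases with $\theta$, and at $\theta=0$ it equals $\frac x2\coth\frac x2-1$.

Let $X$ be the difference of two independent copies of $u$, and let $X'$ be an independent copy of $X$. Define

$$
\phi(k)=\langle\cos kX\rangle=|\langle\alpha^{ik}\rangle|^2\ \ge0. \tag{2.5}
$$

A variance is half the mean squared distance between two independent copies. Hence

$$
\int dy\,\big(\langle|F|^2\rangle-|\langle F\rangle|^2\big)=\langle h(X+X')\rangle=\int dk\,\varpi\,(1-\phi^2),
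$$

$$
\int dy\,\big(\langle|F|^2\rangle-\langle|\langle F\rangle_T|^2\rangle_P\big)=\langle h(X)\rangle=\int dk\,\varpi\,(1-\phi).
$$

Apart from the common factor $4$, the single- and double-diffractive densities thus integrate to $2S$ and $D$, where

$$
S=\int dk\,\varpi\,\phi(1-\phi),\qquad D=\int dk\,\varpi\,(1-\phi)^2. \tag{2.6}
$$

Equivalently, $S+D=\langle h(X)\rangle$ and $D=\langle H(X,X')\rangle$, with

$$
H(x,x')=\int dk\,\varpi\,(1-\cos kx)(1-\cos kx'),\qquad H(x,x)=2h(x)-\tfrac12h(2x). \tag{2.7}
$$

The remaining integrals are elementary:

$$
\int dy\,(\mathrm{Re}F-|F|^2)=\theta\cot\theta,\qquad \int dy\,[F(y+x-i\theta)-F(y-i\theta)]=x. \tag{2.8}
$$

At $\theta=0$, $\theta\cot\theta$ is read as $1$.

## 3 Explicit model and high-energy limit

We take the Born amplitude of [3, 4],

$$
\chi_P(s,b)=\int\frac{d^2q}{(2\pi)^2}\frac{e^{i\mathbf q\cdot\mathbf b}}{2s}\,\frac{-g_{pp}^2\,e^{-i\pi\alpha_P/2}}{(1+q^2/t_{pp})^4}\Big(\frac s{s_0}\Big)^{\alpha_P},\qquad \alpha_P=1+\epsilon-\alpha'q^2, \tag{3.1}
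$$

with $\alpha',t_{pp}>0$, and assume

$$
0<\epsilon\le\tfrac18,\qquad \epsilon<\alpha't_{pp}<1-\epsilon. \tag{3.2}
$$

The best fit of [4] has $\epsilon=0.11$ and $\alpha't_{pp}=0.60$, so it satisfies (3.2).

Put $\ell=\ln(s/s_0)$ and $\Lambda=\alpha'\ell$. Writing the form factor as a Laplace integral gives

$$
\Omega=\frac{g_{pp}^2e^{\epsilon(\ell-i\pi/2)}}{16\pi s_0}\int_0^\infty d\tau\,\frac{\tau^3e^{-\tau}}6\,\frac{e^{-b^2/4B}}B,\qquad B=\Lambda+\eta,\quad \eta=\frac\tau{t_{pp}}-\frac{i\pi\alpha'}2. \tag{3.3}
$$

We take the limit $\ell\to\infty$ in three steps.

**Unitarity.** We first check that $\mathrm{Re}\,\Omega>0$ for all $b$ once $\ell$ is large. Let $z(\tau)=b^2/4|B|^2$, which decreases with $\tau$. Including the prefactor, the integrand of (3.3) has phase $-\frac\pi2(\epsilon+\alpha'z)+O(1/\ell)$. The logarithmic $\tau$-derivative of its modulus is

$$
\frac3\tau-1+\frac z{t_{pp}}\big(1+O(\ell^{-2})\big)+O(1/\ell).
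$$

Fix $\delta>0$ with $\epsilon+\alpha't_{pp}(1+2\delta)<1$. Wherever $z\ge t_{pp}(1+\delta)$, this derivative is at least $\delta/2$ for large $\ell$.

The set where $z>t_{pp}(1+2\delta)$ is either empty or an initial interval in $\tau$. In the latter case it is followed by an interval of length at least $\mathrm{const}\cdot\ell$ on which $z\ge t_{pp}(1+\delta)$, because $|B|\ge\Lambda$ must grow by a fixed factor. The initial interval therefore carries a fraction $O(1/\ell)$ of the integrated modulus, uniformly in $b$. Everywhere else the phase stays in a fixed closed subinterval of $(-\pi/2,\pi/2)$. This proves $\mathrm{Re}\,\Omega>0$, and hence

$$
|F|\le\min(1,\alpha_1\alpha_2|\Omega|). \tag{3.4}
$$

**The tail.** Choose $\beta_1$ with $\epsilon/\alpha'<\beta_1^2<t_{pp}$. With $\tilde B=|B|^2/\mathrm{Re}B$ we have

$$
\mathrm{Re}\frac{b^2}{4B}=\frac{b^2}{4\tilde B}\ge\beta_1b-\beta_1^2\tilde B,\qquad \tilde B\le\Lambda+\frac{\tau}{t_{pp}}+O(1/\ell).
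$$

Thus $|\Omega|\le \mathrm{const}\cdot\Lambda^{-1}e^{\epsilon\ell+\beta_1^2\Lambda-\beta_1b}$. By (3.4), the region $b>2\Lambda\beta_1$ contributes $O(e^{\epsilon\ell-\beta_1^2\Lambda})$ to every cross section, which tends to zero.

**The disk and its edge.** For $b=2\Lambda\beta$ with $\beta\le\beta_1$, eq. (3.3) becomes

$$
\Omega=\frac{g_{pp}^2e^{\epsilon\ell-\Lambda\beta^2}}{16\pi s_0\Lambda}\Psi_\ell(\beta),\qquad 
\Psi_\ell=e^{-i\pi\epsilon/2}\int_0^\infty d\tau\,\frac{\tau^3e^{-\tau}}{6(1+\eta/\Lambda)}\exp\frac{\beta^2\eta}{1+\eta/\Lambda}.
$$

Since $\mathrm{Re}[\eta/(1+\eta/\Lambda)]\le\mathrm{Re}\,\eta+(\mathrm{Im}\,\eta)^2/\Lambda$, dominated convergence gives, uniformly in $\beta\le\beta_1$,

$$
\Psi_\ell(\beta)\to\Psi(\beta)=e^{-i\pi(\epsilon+\alpha'\beta^2)/2}\,(1-\beta^2/t_{pp})^{-4}.
$$

The edge of the disk lies at $\beta_*^2=\epsilon/\alpha'$, where the phase of $\Psi$ is $-\pi\epsilon$. We introduce

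$$
y=\epsilon\ell-\Lambda\beta^2+\ln\frac{g_{pp}^2|\Psi(\beta_*)|}{16\pi s_0\Lambda},\qquad d^2b=4\pi\Lambda\,|dy|.
$$

The range of $y$ expands to the whole real line. Moreover $\ln\Omega=y+c_\ell(y)$, where $c_\ell$ is uniformly bounded, $|\mathrm{Im}\,c_\ell|<\pi/2$, and $c_\ell(y)\to-i\pi\epsilon$ at fixed $y$.

With $v=u_1+u_2$, it follows that

$$
|F-\mathbf 1_{y>0}|\le\mathrm{const}\cdot\big(e^{-|y+v|}+\mathbf 1_{|y|\le|v|}\big).
$$

The average of the right-hand side is integrable in $y$. Up to a constant it dominates the densities of $\sigma_{sd}$, $\sigma_{dd}$ and $\sigma_{abs}$. The corresponding bounds for two distributions $p$ and $\tilde p$ dominate the difference of their $\sigma_{tot}$ densities. We may therefore pass to the limit and use (2.6) and (2.8), with

$$
\theta=\pi\epsilon,\qquad \mathcal A(s)=16\pi\alpha'\ln(s/s_0).
$$

The outcome is

$$
\frac{\sigma_{sd}}{\mathcal A}\to2S,\qquad \frac{\sigma_{dd}}{\mathcal A}\to D,\qquad \frac{\sigma_{abs}}{\mathcal A}\to\theta\cot\theta,\qquad \frac{\sigma_{tot}[p]-\sigma_{tot}[\tilde p]}{\mathcal A}\to2\big(\langle u\rangle_p-\langle u\rangle_{\tilde p}\big). \tag{3.5}
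$$

Through order $\ln s$, the distribution enters only through $\langle u\rangle$, $S$ and $D$. It remains to find out whether many channels can reach values of $(S,D)$ that two cannot.

## 4 Results and discussion

### 4.1 The largest double-diffractive cross section

For two equally probable values of $u$ separated by $\Delta$, one has $1-\phi=\frac12(1-\cos k\Delta)$. This symmetric two-channel model gives

$$
S_\Delta=\tfrac18h(2\Delta),\qquad D_\Delta=\tfrac14H(\Delta,\Delta),\qquad S_\Delta+D_\Delta=\tfrac12h(\Delta). \tag{4.1}
$$

We leave aside the trivial case in which $u$ does not fluctuate.

**Result 1.** *Let $0\le\theta\le\pi/8$. Suppose that $p$ satisfies at least one of the conditions*

- *(a) $\mathrm{Var}(\ln\alpha)\le1.04$;*
- *(b) $2S/(\theta\cot\theta)\le0.3$, where $0.3$ may be replaced by $0.41$ if $\theta=0$.*

*Define $\Delta>0$ by $h(\Delta)=2(S+D)$. Then*

$$
D\le D_\Delta,\qquad S\ge S_\Delta. \tag{4.2}
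$$

*Moreover, $D$ does not exceed its value in the symmetric two-channel model with the same $S$.*

By (3.5), the quantity in (b) is the limit of $\sigma_{sd}/\sigma_{abs}$. We first prove (4.2) under one inequality for $\Delta$, eq. (4.8) below. Section 4.2 shows that (a) or (b) implies this inequality.

**A positive representation.** Let $\gamma=\cos2\theta$. We start from the standard integral

$$
\int_0^\infty dk\,\frac{\cosh2\theta k}{\sinh\pi k}\sin k\xi=\frac12\,\frac{\sinh\xi}{\cosh\xi+\gamma}.
$$

Shifting $\xi$ by $\pm x$ or $\pm x'$ gives the sine transforms of $(1-\cos kx)/\sinh\pi k$ and of $\cosh(2\theta k)(1-\cos kx')/\sinh\pi k$. Parseval's identity for these two functions yields

$$
H(x,x')=\int_0^\infty d\mu(\xi)\,K(x,\xi)\,R_{x'}(\xi), \tag{4.3}
$$

where

$$
d\mu=\frac{\tanh(\xi/2)\sinh\xi}{2(\cosh\xi+\gamma)}\,d\xi,\qquad K=\frac{\cosh x-1}{\cosh\xi+\cosh x},\qquad R_{x'}=1-\frac{1+\gamma E\nu}{P}.
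$$

We have abbreviated

$$
\nu=\frac1{\cosh\xi+\gamma},\quad E=\cosh x'-1,\quad c_0=2(1-\gamma^2),\quad c_1=c_0+E,\quad P=1+2\gamma E\nu+Ec_1\nu^2.
$$

One has $0\le R_{x'}\le1$, and $R_{x'}\to1$ as $x'\to\infty$. For small $x'$, uniformly in $\xi$,

$$
R_{x'}=\frac{x'^2}2\,r-\frac{x'^4}{24}\,r_2+O(x'^6),\qquad r=\gamma\nu+c_0\nu^2, \tag{4.4}
$$

which defines $r_2$. The function $r$ is positive and strictly decreasing in $\xi$.

Define $h_j(x)=\int dk\,\varpi\,k^{2j}(1-\cos kx)$. Letting $x'\to\infty$ in (4.3), and expanding it at $x'=0$, we get

$$
h=\int K\,d\mu,\qquad h_1=\int K\,r\,d\mu,\qquad h_2=\int K\,r_2\,d\mu. \tag{4.5}
$$

In particular $h$ increases strictly from $0$ to $\infty$ on $x\ge0$, and $H(x,x')\le h(x)$.

**Concavity.** We claim that $R_{x'}$ is an increasing, concave function of $r$. Differentiation gives

$$
\frac{dR_{x'}}{dr}=\frac{EN}{LP^2},\qquad L=\gamma+2c_0\nu,\qquad N=\gamma+2c_1\nu+\gamma Ec_1\nu^2.
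$$

We have $N\ge L$ and $N-\gamma P=2\nu(c_1-\gamma^2E)\ge0$. Therefore

$$
\partial_\nu\ln\frac NL\le\frac{\partial_\nu(N-L)}N\le\frac{2E/\gamma+2Ec_1\nu}P\le\frac{4\gamma E+4Ec_1\nu}P=\partial_\nu\ln P^2. \tag{4.6}
$$

The last inequality uses $\gamma^2\ge\frac12$, which is the origin of the condition $\theta\le\pi/8$. This proves the claim. By (4.4), $r_2$ is then a limit of convex functions of $r$, so it is convex in $r$.

**An auxiliary inequality.** Put

$$
\kappa=\frac\pi\Delta,\qquad \lambda=\frac{h_1'(\Delta)}{h'(\Delta)}>0,\qquad W=h_1-\lambda h, \tag{4.7}
$$

and assume

$$
\int dk\,\varpi\,k^2(\kappa^2-k^2)(k^2-\lambda)>0. \tag{4.8}
$$

We show that

$$
W(x)\le W(\Delta)\sin^2(\kappa x/2)\quad\text{for all }x. \tag{4.9}
$$

Both sides are even, so we take $x>0$. The ratio $h_1'/h'$ is the mean of $r$ with weight $\partial_xK\,d\mu$, where

$$
\partial_xK=\frac{\sinh x\,(\cosh\xi+1)}{(\cosh\xi+\cosh x)^2}.
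$$

Raising $x$ multiplies this weight by an increasing function of $\xi$, so $h_1'/h'$ strictly decreases. Hence $W$ rises from $W(0)=0$ to $W(\Delta)>0$ and falls afterwards.

Next consider

$$
G=W'''+\kappa^2W'=\int d\mu\;\partial_xK\,\big[-r_2+(\kappa^2+\lambda)r-\kappa^2\lambda\big].
$$

The bracket is concave in $r$, so it changes sign at most twice. By Laguerre's rule [17], a Laplace transform has no more sign changes on the positive axis than the function transformed. The kernel $(\cosh\xi+\cosh x)^{-2}=\int_0^\infty d\tau\,\tau\, e^{-\tau\cosh\xi}e^{-\tau\cosh x}$ is a composition of two such transforms. Thus $G$ changes sign at most twice.

By (4.8), $G'(0)>0$, so $G>0$ for small $x$. As $x\to\infty$, the Fourier integrals give $h'\to\frac12$ and $h_1',h_2'\to0$, so $G\to-\kappa^2\lambda/2<0$. The number of sign changes is therefore odd, and so it is exactly one.

The function $Z=W''\sin\kappa x-\kappa W'\cos\kappa x$ obeys $Z'=G\sin\kappa x$ and $Z(0)=Z(\Delta)=0$. The sign change of $G$ must then lie in $(0,\Delta)$. So $Z$ rises and returns to zero on $[0,\Delta]$, and rises again on $[\Delta,2\Delta]$. Since $Z\ge0$, the ratio $W'/\sin\kappa x$, which is regular at $\Delta$, is non-decreasing on $(0,2\Delta)$.

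Finally, let $\Phi=W(\Delta)\sin^2(\kappa x/2)-W$. Then

$$
\Phi(0)=\Phi(\Delta)=0,\qquad \Phi'=\sin\kappa x\,\Big[\frac{\kappa W(\Delta)}2-\frac{W'}{\sin\kappa x}\Big].
$$

The bracket is non-increasing and must vanish somewhere in $(0,\Delta)$. Hence $\Phi\ge0$ on $[0,\Delta]$ and $\Phi'\ge0$ on $[\Delta,2\Delta]$. This proves (4.9) up to $2\Delta$. Beyond that point $W(x)\le W(2\Delta)\le0$, so (4.9) holds everywhere.

We now average (4.9) over $X$ and use $\phi(\kappa)\ge0$. This gives $\langle W(X)\rangle\le\frac12W(\Delta)$. Since $\langle h(X)\rangle=\frac12h(\Delta)$,

$$
\langle h_1(X)\rangle\le\tfrac12h_1(\Delta). \tag{4.10}
$$

**Comparison with two channels.** Let $f(\xi)=\langle K(X,\xi)\rangle-\frac12K(\Delta,\xi)$. By (4.5) and (4.10),

$$
\int f\,d\mu=0,\qquad \int f\,r\,d\mu\le0. \tag{4.11}
$$

With $\rho=1/(\cosh\xi+1)$ and $Y=\cosh X-1$, we have $\rho/\langle K\rangle=1/\langle g\rangle$, where $g=Y/(1+\rho Y)$. The second $\rho$-derivative of $1/\langle g\rangle$ is

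$$
2\,\frac{\langle g^2\rangle^2-\langle g\rangle\langle g^3\rangle}{\langle g\rangle^3}\le0
$$

by the Cauchy-Schwarz inequality. On the other hand, $2\rho/K(\Delta,\xi)$ is affine in $\rho$. The set $I$ on which $f<0$ is therefore an interval.

If $I$ is empty, (4.11) gives $f=0$. Otherwise, let $C(r)$ be the chord of the concave function $R_{x'}$ through the two ends of $I$. Then $R_{x'}-C$ is non-negative on $I$ and non-positive outside it, so $f\,(R_{x'}-C)\le0$. The chord has non-negative slope, so (4.11) gives $\int fC\,d\mu\le0$. In both cases $\int fR_{x'}\,d\mu\le0$, that is,

$$
\langle H(X,x')\rangle\le\tfrac12H(\Delta,x')\quad\text{for every }x'.
$$

Applying this twice and using the symmetry of $H$, we find

$$
D=\langle H(X,X')\rangle\le\tfrac12\langle H(\Delta,X')\rangle\le\tfrac14H(\Delta,\Delta)=D_\Delta.
$$

Since $S+D=S_\Delta+D_\Delta$, this proves (4.2).

### 4.2 Range of validity

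We show that (4.8) holds for all $\Delta\le\Delta_0$, where $\Delta_0=\sqrt{4.6}$ in general and $\Delta_0=\ln14$ for $\theta=0$.

**General phase.** Let a bar denote the average with weight proportional to $k^2\varpi(k)$. Put $m_j=\overline{k^{2j}}$ and $V=\Delta^2$. Condition (4.8) reads

$$
(\pi^2/V-m_1)(m_1-\lambda)>m_2-m_1^2. \tag{4.12}
$$

Let $\Sigma(q)=\sin\sqrt q/\sqrt q$ and $A=\overline{\Sigma(Vk^2)}$, which is positive because $h'(\Delta)>0$. Then $(m_1-\lambda)A$ is minus the covariance of $k^2$ and $\Sigma(Vk^2)$. In terms of two independent copies $k$ and $k'$,

$$
(m_1-\lambda)A=\frac V{12}\;\overline{(k^2-k'^2)^2\int_0^1d\tau\,J\big(V(\tau k^2+(1-\tau)k'^2)\big)},
$$

where

$$
J(q)=-6\Sigma'(q)=1-\frac q{10}+\frac{q^2}{280}-\frac{q^3}{15120}+\dots
$$

One has $J''=\frac34j_3(\sqrt q)/q^{3/2}$, and the first positive zero of the spherical Bessel function $j_3$ exceeds $6$. So $J$ is convex on $[0,36]$. For $q\ge36$ one has $|J|<0.1$. A tangent to $J$ at a point of $[0,5]$ has slope below $-0.06$, and therefore lies under $J$ for all $q\ge0$.

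Jensen's argument then shows that (4.12) follows from

$$
(\pi^2-m_1V)\,J(VQ)>6A,\qquad Q=\frac{m_3-m_1m_2}{2(m_2-m_1^2)}, \tag{4.13}
$$

provided $VQ\le5$.

The quantities $m_1$ and $m_2/m_1$ increase with $\theta$, because their $\theta$-derivatives are covariances of the increasing functions $k^2$ and $2k\tanh2\theta k$. The same holds for $Q$. It is the mean of $\frac12(k^2+k'^2)$ for the density proportional to $(k^2-k'^2)^2k^2k'^2\varpi(k)\varpi(k')$ on $k>k'>0$. This density is log-supermodular, and for such densities increasing functions have non-negative covariance [19].

We thus need only the endpoints in $\theta$. Expanding $1/\sinh^2\pi k$ in exponentials gives

$$
M_j\equiv\int dk\,\varpi\,k^{2j}=\frac{(2j)!}{(2\pi)^{2j}}\sum_{n\ge1}n\Big[\big(n-\tfrac\theta\pi\big)^{-2j-1}+\big(n+\tfrac\theta\pi\big)^{-2j-1}\Big],\qquad m_j=\frac{M_{j+1}}{M_1}.
$$

At $\theta=0$, $(M_1,M_2,M_3)=(\frac16,\frac1{30},\frac1{42})$. At $\theta=\pi/8$, to five decimals,

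$$
(M_1,M_2,M_3,M_4)=(0.17734,\ 0.04123,\ 0.03538,\ 0.06112).
$$

Throughout $0\le\theta\le\pi/8$ we therefore have

$$
0.2\le m_1<0.233,\qquad m_2/m_1<0.86,\qquad Q<1.03.
$$

For $V\le4.6$, the inequality $\Sigma(q)\le1-q/6+q^2/120$ and the alternating series for $J$ give

$$
6A\le6-0.2V+0.0086V^2,\qquad J(VQ)\ge1-0.103V+0.003788V^2-0.0000723V^3.
$$

The left side of (4.13) thus exceeds the right side by at least

$$
3.869-1.0496V+0.05278V^2-0.0016V^3+0.000016V^4.
$$

This polynomial decreases on $[0,4.6]$ and exceeds $0.009$ at $V=4.6$. Hence (4.8) holds.

**Zero phase.** For $\theta=0$ we have $\lambda=-h'''(\Delta)/h'(\Delta)$ in closed form:

$$
\lambda=\frac{\Delta\cosh\Delta+2\Delta-3\sinh\Delta}{(\cosh\Delta-1)(\sinh\Delta-\Delta)}.
$$

Condition (4.12) becomes $(\pi^2/\Delta^2-\frac15)(\frac15-\lambda)>\frac{18}{175}$. After clearing denominators, it reads $\sum_{n\ge3}d_n\Delta^{2n+1}/(2n+1)!>0$, with

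$$
d_n=35\pi^2a_n-2n(2n+1)(7a_{n-1}+18b_{n-1}),\qquad a_n=4^n-12n+8,\quad b_n=4^n-2n-2.
$$

Here $d_3=1260(\pi^2-6)>0$ and $d_4=7560(\pi^2-12)<0$. For $n\ge5$ we have $a_n<4^n$ and $b_{n-1}\ge0.24\cdot4^n$, so $d_n<(346-475)\,4^n<0$.

The series divided by $\Delta^7$ is therefore decreasing, and it suffices to check the endpoint. At $\Delta=\ln14$, $\lambda=0.1131\ldots$, and the condition reads $0.1057\ldots>0.1028\ldots$, which is true.

**Condition (a) implies $\Delta\le\Delta_0$.** Taylor's inequalities for the cosine give

$$
h(\Delta)=2\langle h(X)\rangle\le2M_1\mathrm{Var}(u)\le2.08\,M_1,\qquad h(\sqrt{4.6})\ge2.3\,M_1\Big(1-\frac{4.6\,m_1}{12}\Big)>2.09\,M_1.
$$

**Condition (b) implies $\Delta\le\Delta_0$.** A dilation $u\to cu$ replaces $\varpi(k)$ by $\varpi(k/c)/c$ in (2.6). Since $k\varpi(k)$ decreases for $k>0$, both $S$ and $D$ increase with $c$.

Suppose that $\Delta>\Delta_0$. By continuity, some $c<1$ brings $S+D$ down to $\frac12h(\Delta_0)$. Applying (4.2) to the contracted distribution gives

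$$
\frac{2S}{\theta\cot\theta}\ge2S_{\Delta_0}\ge\frac{\Delta_0\coth\Delta_0-1}4.
$$

The last expression exceeds $0.301$ for $\Delta_0=\sqrt{4.6}$, and $0.416$ for $\Delta_0=\ln14$. This contradicts (b).

For the last statement of Result 1, define $x$ by $S_x=S$. By (4.2), $x\ge\Delta$, so the dilation property gives $D\le D_\Delta\le D_x$. The proof of Result 1 is complete.

### 4.3 Reduction to two channels

**Result 2.** *Assume (3.2), and let $p$ satisfy (a) or (b) with $\theta=\pi\epsilon$. Then there is an energy-independent two-point distribution $\tilde p$ such that, with the same Born amplitude (3.1),*

$$
\sigma_i[p]-\sigma_i[\tilde p]=o(\ln s),\qquad i=tot,\ el,\ in,\ sd,\ dd. \tag{4.14}
$$

To construct $\tilde p$, let $T=S+D$. For $x\ge\Delta$ we have $T/h(x)\le\frac12$, so we can solve

$$
2p_+(1-p_+)=T/h(x)
$$

for a probability $p_+$. We give weights $p_+$ and $1-p_+$ to the couplings

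$$
\ln\alpha_+=\langle u\rangle+(1-p_+)x,\qquad \ln\alpha_-=\langle u\rangle-p_+x.
$$

This distribution has $1-\tilde\phi=2p_+(1-p_+)(1-\cos kx)$. It therefore has the same $\langle u\rangle$ and the same $S+D$ as $p$, while

$$
\tilde D(x)=T^2\,\frac{H(x,x)}{h(x)^2}. \tag{4.15}
$$

At $x=\Delta$ this equals $D_\Delta$, which is at least $D$ by Result 1. As $x\to\infty$, $\tilde D\le T^2/h(x)\to0$. Since $D>0$, some $x$ gives $\tilde D=D$, and then also $\tilde S=S$. Equation (3.5) now yields (4.14).

The model obtained is of the type used in [3], with equal form factors for the two states. Its mean coupling $g_{pp}\langle\alpha\rangle_{\tilde p}$ generally differs from that of $p$.

For the gamma distribution of unit mean and variance $w$, the standard bound on the trigamma function gives

$$
\mathrm{Var}(\ln\alpha)=\psi'(1/w)\le w+\frac{w^2}2+\frac{w^3}6.
$$

The fitted value in [4] is $w=0.59\pm0.06$, for which $\mathrm{Var}(\ln\alpha)\simeq0.80$. Condition (a) holds for all $w\le0.71$, two standard deviations above the fit. The fitted multi-channel model thus has a two-channel counterpart with identical asymptotic slopes of $\sigma_{sd}$ and $\sigma_{dd}$. The different growth of $\sigma_{sd}$ found in [4] for two particular fits is therefore not an asymptotic signature of the number of channels.

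Result 2 does not follow from counting parameters, and it fails for very broad distributions. Any two-point distribution has $\zeta=2p_+(1-p_+)\le\frac12$, so

$$
\tilde D-\tilde S=2\zeta^2H(x,x)-\zeta h(x)\le0.
$$

For a log-normal distribution with $\mathrm{Var}(u)=v$, one has $\phi=e^{-vk^2}$. As $v\to\infty$, the behaviour $\varpi\simeq1/(2\pi k^2)$ at small $k$ gives $\int dk\,\varpi\,(1-\phi^n)\sim\sqrt{nv/\pi}$. Hence

$$
\frac DS\to\frac{2-\sqrt2}{\sqrt2-1}=\sqrt2>1,
$$

which no two-point distribution can match. Some restriction such as (a) or (b) is thus necessary. We do not claim that our thresholds are the best possible.

### 4.4 Collider energies

The limit (3.5) is approached slowly. With the fitted parameters, $|\Omega(s,0)|$ is still of order one at cosmic-ray energies, so (4.14) is not an error estimate there. Exact statements at finite energy are nevertheless available for a purely absorptive Gaussian input,

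$$
\Omega=\Omega_0(s)\,e^{-b^2/4B(s)},\qquad \Omega_0,\,B>0.
$$

We absorb the mean of $u$ into $\Omega_0$ and set $y=\ln\Omega$. Then $d^2b=4\pi B\,|dy|$ on the half-line $y<\ln\Omega_0$, and $\theta=0$. Let $\Gamma_0=2\langle F\rangle_{b=0}$ be the central elastic profile. Since $F'=F(1-F)$, eq. (2.3) gives $\sigma_{abs}=8\pi B\,\Gamma_0$.

The double-diffractive density is non-negative, so $\sigma_{dd}\le16\pi BD$. Using $1-\phi\le k^2\,\mathrm{Var}(u)$ and $M_2=\frac1{30}$, we obtain for every distribution and every energy

$$
\frac{\sigma_{dd}}{\sigma_{abs}}\le\frac{[\mathrm{Var}(\ln\alpha)]^2}{15\,\Gamma_0}. \tag{4.16}
$$

A sharp bound holds if $u$ is distributed symmetrically, as it is for a log-normal distribution of any width. Since $F(-y)=1-F(y)$, the diffractive densities are then even in $y$, and $\Gamma_0=1$ exactly when $\Omega_0=1$. At that energy the half-line carries exactly half of each integral, so

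$$
\sigma_{sd}/\sigma_{abs}=2S,\qquad \sigma_{dd}/\sigma_{abs}=D.
$$

Result 1 with $\theta=0$ now gives the following.

**Result 3.** *Take a Gaussian absorptive input, any symmetric distribution of $\ln\alpha$, and the energy at which $\Gamma_0=1$. If $\sigma_{sd}/\sigma_{abs}\le0.41$, then*

$$
\frac{\sigma_{dd}}{\sigma_{abs}}\le\frac{2x\coth(x/2)-x\coth x-3}8,\qquad\text{where}\quad \frac{\sigma_{sd}}{\sigma_{abs}}=\frac{x\coth x-1}4. \tag{4.17}
$$

*Two equally probable channels attain the bound.*

| $\sigma_{sd}/\sigma_{abs}$ | 0.10 | 0.20 | 0.30 | 0.41 |
|---|---|---|---|---|
| largest $\sigma_{dd}/\sigma_{abs}$ | 0.0031 | 0.013 | 0.028 | 0.052 |

**Table 1.** Values of the bound (4.17), rounded upwards.

The measured central profile is close to $\Gamma_0=1$ at $7$ TeV [20]. At that energy ALICE reports [21]

$$
\sigma_{sd}/\sigma_{in}=0.20^{+0.04}_{-0.07},\qquad \sigma_{dd}/\sigma_{in}=0.12^{+0.05}_{-0.04}.
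$$

The central values give $\sigma_{sd}/\sigma_{abs}=0.29$ and $\sigma_{dd}/\sigma_{abs}=0.18$, which is six times the bound in table 1. Over the whole range of the quoted errors, $\sigma_{sd}/\sigma_{abs}<0.41$ and $\sigma_{dd}/\sigma_{abs}>0.10$. Within the class of Result 3, no number of channels and no choice of width can therefore describe both measurements.

This comparison is idealised. It neglects the real part, and a Gaussian input is known to fail in the dip region for one channel [13]. The ALICE samples also include high-mass dissociation. With these reservations, the bound supports the suggestion of [4] that the missing double diffraction requires pomeron interactions.

## 5 Conclusions

The purpose of this study was to establish what additional channels can change in the factorised $U$-matrix model. We derived its high-energy diffractive cross sections for an arbitrary distribution of configurations, with the complex Born amplitude used in the fits.

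For all distributions of moderate width, including the fitted one, two equally probable channels give the largest asymptotic double diffraction at fixed single diffraction. As a consequence, one two-channel model reproduces all five integrated cross sections up to $o(\ln s)$. For very broad distributions the reduction fails, and the exact boundary between the two regimes remains open.

At finite energy, the sharp bound has been proved for a Gaussian absorptive input with a black centre and log-symmetric fluctuations, and it is incompatible with the ALICE measurement. For skewed distributions we have only the weaker bound (4.16), and we have not proved a two-channel reduction at finite energy.

For air-shower models, these findings suggest that couplings which depend on energy or impact parameter, and pomeron interactions, are more promising extensions than further factorised channels.
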